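\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\title{Gravitational bremsstrahlung in five dimensions at arbitrary velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational radiation of point masses is gauge invariant only when the stresses of the field acting between them are included in the source. We consider two masses scattered by their mutual gravity in five-dimensional spacetime and compute the complete radiation, to leading order in the gravitational constant $G$ and exactly in the relative Lorentz factor $\gamma$. It is shown that the emitted field has three non-zero polarisations, which reduce to incomplete elliptic integrals and end in a power-law tail. The polar distribution of energy and the total radiated momentum are elementary. The latter is a rational function of $\gamma$ plus a rational multiple of $\ln[(\gamma+1)/2]$. At small velocities it agrees with the quadrupole formula. At large $\gamma$ the energy radiated in the rest frame of either mass grows as $(84/5\pi)\,G^3m_1^2m_2^2\,b^{-6}\gamma^3\ln\gamma$, where $b$ is the impact parameter.
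\end{abstract}

\section{Introduction}

Models with large or infinite extra dimensions \cite{ADD,DGP} make it natural to ask how gravitational waves are generated when the spacetime dimension $D$ exceeds four. Odd $D$ is the harder case. The retarded Green's function then has support inside the light cone, and the wave reaching a distant observer depends on the whole past of the source.

Gal'tsov and Khlopunov \cite{GK20,GK21} extracted the emitted part of such fields by the Rohrlich--Teitelboim method. In Ref.~\cite{GK21} they obtained it for point sources of spins 0, 1 and 2 in five dimensions. As they point out, their spin-2 result is incomplete, because it omits the field stresses. They later included the stresses for a non-relativistic binary bound by a scalar field on a brane \cite{KG22}. Slow sources have also been treated by multipole methods \cite{CDF,BH,Chu}. In the opposite regime, Gal'tsov, Spirin and Tomaras \cite{GST} found the leading ultrarelativistic behaviour of gravitational bremsstrahlung for all $D$. The low-frequency end of the signal is governed by soft theorems \cite{LS,SW,Sahoo}.

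In four dimensions much more is known. The lowest-order scattering waveform is available for any velocity \cite{KT,JMPS}. The corresponding radiated momentum was found by Herrmann, Parra-Martinez, Ruf and Zeng \cite{HPRZ}, and the energy loss has now reached the order $G^5$ \cite{Bern}. The lowest-order source of radiation is known for general $D$ \cite{GR,LNOW,RV}. However, we are not aware of a closed-form waveform or radiated momentum at arbitrary velocity in any $D>4$.

In this paper, we obtain both for $D=5$. We take the on-shell source from the literature and carry out all the remaining integrations. The results are the complete emitted field (\ref{eq:wave})--(\ref{eq:H2}), the polar distribution (\ref{eq:dEdy}), and the radiated momentum (\ref{eq:Prad}), (\ref{eq:main}). Combining the two graviton propagators by a Feynman parameter is standard in this problem (see, e.g., \cite{MRV}). What makes five dimensions tractable is that this parameter can be traded for an angle. The frequency integral then factorises in the sum and difference of two such angles, and no differential equations for master integrals are needed.

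In Sec.~2 we state the source and reduce it to five elementary building blocks. Section~3 gives the emitted field. In Sec.~4 we compute the radiated energy and momentum and examine their limits. Section~5 summarises the results.

\section{Source of radiation in five dimensions}

\subsection{The setup}

We consider Einstein gravity with the coupling $\kappa_5=8\pi G$ on the background $\eta_{\mu\nu}={\rm diag}(1,-1,-1,-1,-1)$. Two spinless masses $m_1,m_2$ move, at zeroth order, along straight lines with unit velocities $v_1^\mu,v_2^\mu$. The second line passes through the origin. The first passes through the point $b^\mu=(0,0,\mathbf b)$, where $\mathbf b$ lies in the three-space orthogonal to both velocities. We denote
\begin{equation}
\gamma=(v_1v_2)>1,\qquad p=\sqrt{\gamma^2-1},\qquad \Gamma=\gamma+1,\qquad \beta=\gamma^2-\tfrac13 ,\qquad b=|\mathbf b| .
\end{equation}

Let $T^{\mu\nu}(k)$ be the Fourier transform, with the kernel $e^{i(kx)}$, of the total source in the wave equation for the metric. It consists of the energy-momentum of the deflected particles and of the gravitational stresses. For $k^2=0$, $k^0>0$, at the lowest non-trivial order and up to pure gauge terms, it is \cite{GR,LNOW}
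\begin{align}
\label{eq:source}
&T^{\mu\nu}(k)=4\pi Gm_1m_2\int\frac{d^5q_1}{(2\pi)^3}\,\delta(q_1v_1)\,\delta(q_2v_2)\,e^{i(q_1b)}
\left[\frac{N^{\mu\nu}}{q_1^2q_2^2}-\beta\,\frac{{\cal P}^\mu{\cal P}^\nu}{\omega_1^2\omega_2^2}\right],\\
\label{eq:N}
&N^{\mu\nu}=4{\cal P}^\mu{\cal P}^\nu+2\gamma({\cal P}^\mu{\cal Q}^\nu+{\cal Q}^\mu{\cal P}^\nu)+\beta\,{\cal Q}^\mu{\cal Q}^\nu,\\
&{\cal P}^\mu=\omega_1v_2^\mu-\omega_2v_1^\mu,\qquad
{\cal Q}^\mu=q_1^\mu-q_2^\mu-\frac{q_1^2}{\omega_1}v_1^\mu+\frac{q_2^2}{\omega_2}v_2^\mu ,
\end{align}
where $q_2=k-q_1$ and $\omega_i=(kv_i)$. This is the pure-gravity amplitude of Ref.~\cite{LNOW}, with $\beta=\gamma^2-1/(D-2)$. It is conserved, since $(k{\cal P})=(k{\cal Q})=0$. It is normalised so that for $k\to0$ it gives Weinberg's soft factor with the impulse $\Delta\mathbf p_1=-2G\beta m_1m_2\mathbf b/(pb^3)$. The last term in Eq.~(\ref{eq:source}) does not depend on $q_1$, so it is supported at $\mathbf b=0$. We drop all such contact terms.

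We write the spatial metric as $\delta_{ij}+h_{ij}$. The transverse-traceless (TT) part of the perturbation obeys $\square h^{\rm TT}_{ij}=16\pi G\,T^{\rm TT}_{ij}$. At large distance $r$, the outgoing Green's function of frequency $\omega$ in four space dimensions is $(-i\omega/2\pi r)^{1/2}e^{i\omega r}/4\pi r$. Hence the emitted field in the direction $\mathbf n$ at the retarded time $u=t-r$ is
\begin{equation}
\label{eq:far}
h^{\rm TT}_{ij}=\frac{4G}{\sqrt{2\pi}\,r^{3/2}}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,(-i\omega)^{1/2}e^{-i\omega u}\,T^{\rm TT}_{ij}(\omega,\omega\mathbf n).
\end{equation}
The factor $(-i\omega)^{1/2}$ is a causal half-derivative. It is responsible for the integrals over the history of the source found in Ref.~\cite{GK21}. The flux $t_{\mu\nu}=\partial_\mu h^{\rm TT}_{ij}\partial_\nu h^{\rm TT}_{ij}/32\pi G$ gives the radiated momentum
\begin{equation}
\label{eq:flux}
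P^\mu_{\rm rad}=\frac{G}{4\pi^3}\int\frac{d^4k}{\omega}\,k^\mu\,\big|T^{\rm TT}_{ij}(k)\big|^2 .
\end{equation}

\subsection{Reduction to the transverse space}

We use any frame in which the velocities are collinear,
\begin{equation}
v_i^\mu=(\cosh y_i,\sinh y_i,\mathbf 0),\quad y_2>y_1,\qquad k^\mu=w\,(\cosh y,\sinh y,\mathbf e),\quad \mathbf e^2=1 .
\end{equation}
Thus $\tanh y$ is the cosine of the polar angle of emission. We introduce
\begin{align}
&c_i=\cosh(y-y_i),\qquad \tau_i=\tanh(y-y_i)=\sin\theta_i,\qquad a_i=1/c_i=\cos\theta_i,\\
&X=c_1c_2,\qquad \rho=c_1/c_2,\qquad \rho_+=\rho+\rho^{-1},\qquad \lambda=p^2/X,\qquad \Delta=\tau_1-\tau_2 ,
\end{align}
with $|\theta_i|<\pi/2$. The addition formulas for hyperbolic functions give
\begin{equation}
\label{eq:ids}
\Delta=\frac pX,\qquad \lambda=2\gamma-\rho_+,\qquad p\tau_1=\gamma-\rho^{-1},\qquad p\tau_2=\rho-\gamma,\qquad \tau_1\tau_2=1-\frac\gamma X .
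\end{equation}

The delta functions in Eq.~(\ref{eq:source}) fix the longitudinal parts of $q_i$, with the Jacobian $1/p$. They leave $-q_1^2=\mathbf q_1^2+\omega_2^2/p^2$ and $-q_2^2=\mathbf q_2^2+\omega_1^2/p^2$. We set
\begin{equation}
R=w/\Delta,\qquad \mathbf q_1=R(\boldsymbol\ell+\tau_1\mathbf e),\qquad \mathbf q_2=-R(\boldsymbol\ell+\tau_2\mathbf e).
\end{equation}
Then $-q_i^2=R^2t_i$, where
\begin{equation}
t_i=t(\tau_i),\qquad t(\tau)=\boldsymbol\ell^2+2\tau\ell_\parallel+1,\qquad \ell_\parallel=\boldsymbol\ell\cdot\mathbf e .
\end{equation}

As the polarisation basis we take $\varepsilon^\mu={\cal P}^\mu/pw$ and two unit vectors $\mathbf e_1,\mathbf e_2$ of the transverse space orthogonal to $\mathbf e$. We choose them so that $\mathbf b=b(\mathbf e\cos\psi+\mathbf e_1\sin\psi)$. One has $({\cal QP})=2\omega_1\omega_2+pR^2(\tau_1t_1-\tau_2t_2)$. Therefore the Euclidean components of the two vectors in this basis, in units of $R$, are
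\begin{equation}
\label{eq:PQ}
{\cal P}=(\lambda,0,0),\qquad {\cal Q}=(-2-S,\,2\ell_1,\,2\ell_2),\qquad S=(\tau_1t_1-\tau_2t_2)/\Delta .
\end{equation}
From now on $N$ is the $3\times3$ matrix (\ref{eq:N}) built from these components, and $N^{\rm TT}$ is its traceless part. The source becomes
\begin{equation}
\label{eq:TA}
T^{\rm TT}=\frac{Gm_1m_2}{p}\,R\,e^{-i\tau_1x_\parallel}{\cal A}(\mathbf x),\qquad
{\cal A}(\mathbf x)=\int\frac{d^3\ell}{2\pi^2}\,e^{-i\boldsymbol\ell\cdot\mathbf x}\,\frac{N^{\rm TT}}{t_1t_2},\qquad \mathbf x=R\,\mathbf b .
\end{equation}

Let $x=|\mathbf x|$ and
\begin{equation}
\Psi_\theta=\exp(-x\cos\theta+ix_\parallel\sin\theta).
\end{equation}
For $\tau=\sin\theta$ we have $t(\tau)=(\boldsymbol\ell+\tau\mathbf e)^2+\cos^2\theta$. The transform in Eq.~(\ref{eq:TA}) therefore maps $1/t$ to $\Psi_\theta/x$, and $1/t^2$ to $\Psi_\theta/(2\cos\theta)$. Since $t$ is linear in $\tau$, we also have $1/t_1t_2=\Delta^{-1}\int_{\tau_2}^{\tau_1}d\tau/t^2$ and $t_1-t_2=2\Delta\,\ell_\parallel$. At $\mathbf x\ne0$ we thus obtain five building blocks:
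\begin{align}
\label{eq:blocks1}
&\frac1{t_1t_2}\to\Phi=\frac1{2\Delta}\int_{\theta_2}^{\theta_1}\Psi_\theta\,d\theta,\qquad\qquad \frac1{t_i}\to Y_i=\frac{\Psi_{\theta_i}}x,\\
\label{eq:blocks2}
&\frac{t_2}{t_1}\to Z_1,\quad \frac{t_1}{t_2}\to Z_2,\qquad
Z_i=(-1)^{i+1}\,2\Delta\left[\tau_i+ix_\parallel\left(\frac{a_i}x+\frac1{x^2}\right)\right]Y_i .
\end{align}

\section{Emitted part of the gravitational field}

\subsection{The three polarisations}

The components $N_{\varepsilon2}$ and $N_{12}$ are odd in $\ell_2$. Since $x_2=0$, they do not contribute. The other three components of $N^{\rm TT}$ are determined by
\begin{align}
N_0&\equiv N_{\varepsilon\varepsilon}-\tfrac12(N_{11}+N_{22})=4\lambda^2-4\gamma\lambda(2+S)+\beta(2+S)^2-2\beta(\boldsymbol\ell^2-\ell_\parallel^2),\\
N_1&\equiv N_{\varepsilon1}=2\ell_1\,[2\gamma\lambda-\beta(2+S)],\qquad
N_2\equiv N_{11}-N_{22}=4\beta(\ell_1^2-\ell_2^2).
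\end{align}
We denote the same combinations of ${\cal A}$ and $h^{\rm TT}$ by ${\cal A}_J$ and $h_J$, $J=0,1,2$. Let $[f]$ be the value of $f$ at the endpoint $i=1$ minus its value at $i=2$, and let $\tilde\tau_1=\tau_2$, $\tilde\tau_2=\tau_1$. Using $\boldsymbol\ell^2+1=(\tau_1t_2-\tau_2t_1)/\Delta$ and $\boldsymbol\ell\to i\nabla$, we find
\begin{align}
{\cal A}_0&=(4\lambda^2-8\gamma\lambda+6\beta)\Phi+\frac1\Delta\Big[\big(4(\gamma\lambda-\beta)\tilde\tau-2\beta\tau\big)Y\Big]+\frac\beta{\Delta^2}\sum_{i=1,2}\big(\tilde\tau_i^2+\tfrac12\big)Z_i,\\
{\cal A}_1&=2i\,\partial_1\Big\{2(\gamma\lambda-\beta)\Phi+\frac\beta\Delta[\tilde\tau Y]\Big\},\qquad
{\cal A}_2=-4\beta(\partial_1^2-\partial_2^2)\Phi .
\end{align}
The derivatives are
\begin{gather*}
\partial_1\Psi_\theta=-\sin\psi\cos\theta\,\Psi_\theta,\qquad \partial_1Y_i=-\sin\psi\,(a_i+1/x)Y_i,\\
(\partial_1^2-\partial_2^2)\Psi_\theta=\sin^2\psi\,(\cos^2\theta+x^{-1}\cos\theta)\Psi_\theta .
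\end{gather*}

For a fixed direction of observation $x=\omega u_0$, where $u_0=bX/(p\cosh y)$. The exponentials in Eqs.~(\ref{eq:far}) and (\ref{eq:TA}) combine with $\Psi_\theta$ into $e^{-x\zeta}$, where
\begin{equation}
\zeta(\theta)=\cos\theta+i(U-\cos\psi\sin\theta),\qquad U=u/u_0+\tau_1\cos\psi .
\end{equation}
Since ${\rm Re}\,\zeta>0$, the frequency integrals converge absolutely. For $j=0,1,2$ the integral $\pi^{-1/2}\int_0^\infty x^{3/2-j}e^{-x\zeta}dx$ equals $\frac34\zeta^{-5/2}$, $\frac12\zeta^{-3/2}$ and $\zeta^{-1/2}$, respectively, with the principal branch. We arrive at the complete emitted field
\begin{equation}
\label{eq:wave}
h_J=h_*\,{\rm Re}\big(e^{-i\pi/4}H_J\big),\qquad h_*=\frac{2\sqrt2\,G^2m_1m_2}{\pi pb\,(ru_0)^{3/2}},
\end{equation}
where
\begin{align}
H_0&=\frac{3(2\lambda^2-4\gamma\lambda+3\beta)}{4\Delta}\int_{\theta_2}^{\theta_1}\frac{d\theta}{\zeta^{5/2}}
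+\frac1\Delta\left[\frac{2(\gamma\lambda-\beta)\tilde\tau-\beta\tau+\beta(\tilde\tau^2+\frac12)\big(\tau+i(a+2\zeta)\cos\psi\big)}{\zeta^{3/2}}\right],\\
H_1&=-\frac{i\sin\psi}\Delta\left\{\frac32(\gamma\lambda-\beta)\int_{\theta_2}^{\theta_1}\frac{\cos\theta\,d\theta}{\zeta^{5/2}}+\beta\left[\frac{\tilde\tau(a+2\zeta)}{\zeta^{3/2}}\right]\right\},\\
\label{eq:H2}
H_2&=-\frac{\beta\sin^2\psi}{2\Delta}\int_{\theta_2}^{\theta_1}\frac{\cos\theta\,(3\cos\theta+2\zeta)}{\zeta^{5/2}}\,d\theta .
\end{align}
No counterterms are required, as all the integrands are smooth on a finite interval.

\subsection{Elliptic integrals and the tail}

Let $\sin\psi\neq0$, and let a prime denote $d/d\theta$. The function $\zeta$ satisfies
\begin{equation}
\zeta'^2=\sin^2\psi-(\zeta-iU)^2,\qquad \sin^2\psi\cos\theta=\zeta-iU-i\zeta'\cos\psi .
\end{equation}
Hence the integrals above are combinations of endpoint terms and of $J_n=\int_{\theta_2}^{\theta_1}\zeta^nd\theta$ with half-integer $n$. Integrating $(\zeta^n\zeta')'$ gives
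\begin{equation}
[\zeta^n\zeta']=n(\sin^2\psi+U^2)J_{n-1}+(2n+1)iUJ_n-(n+1)J_{n+1},
\end{equation}
which reduces them to $J_{\pm1/2}$. Put $\tanh\chi=\cos\psi$, $\vartheta=(\theta+i\chi)/2$ and $m=2\sin\psi/(\sin\psi+iU)$. Then $\zeta=(\sin\psi+iU)(1-m\sin^2\vartheta)$, so that
\begin{equation}
J_{-1/2}=2(\sin\psi+iU)^{-1/2}\,[F(\vartheta|m)],\qquad J_{1/2}=2(\sin\psi+iU)^{1/2}\,[E(\vartheta|m)] .
\end{equation}
Here $F$ and $E$ are Legendre's incomplete elliptic integrals, continued along the integration path with the branch fixed by ${\rm Re}\,\zeta^{1/2}>0$.

At large $|u|$ the terms with $\zeta^{-1/2}$ dominate. Their contribution to Eq.~(\ref{eq:wave}) vanishes at leading order for $u\to-\infty$, while for $u\to+\infty$
\begin{equation}
(h_0,h_1,h_2)=2\beta h_*\sqrt{u_0/u}\;\big(-(\tau_1+\tau_2)\cos\psi,\ \sin\psi,\ 0\big)+O(u^{-3/2}).
\end{equation}
Thus the signal ends in a decaying tail, with no permanent memory at the order $r^{-3/2}$, in accordance with Refs.~\cite{LS,SW}.

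\section{Radiated energy and momentum}

The matrix ${\cal A}$ is the transform of a real function, so $|{\cal A}|^2$ is even in $\cos\psi$. Hence $P^\mu_{\rm rad}$ has no transverse part. The exchange of the particles combined with $y\to-y$ and $\mathbf e\to-\mathbf e$ is a symmetry, which we denote by $(1\leftrightarrow2)$. It acts as $\theta_1\leftrightarrow-\theta_2$, $\rho\to1/\rho$, and it gives $(P_{\rm rad}v_1)=(P_{\rm rad}v_2)$. Therefore
\begin{equation}
\label{eq:Prad}
P^\mu_{\rm rad}=\frac{v_1^\mu+v_2^\mu}{\gamma+1}\,E_{\rm rad},
\end{equation}
where $E_{\rm rad}$ is the energy radiated in the rest frame of either particle.

In Eq.~(\ref{eq:flux}) we have $d^4k/\omega=dy\,w^2dw\,d\Omega_{\mathbf e}$ and $w=x\Delta/b$. The integral over $w$ and $\mathbf e$ is then an integral over $\mathbf x$. In the rest frame of the first particle it gives
\begin{equation}
\label{eq:dEdy}
\frac{dE_{\rm rad}}{dy}=\frac{G^3m_1^2m_2^2\,p^2}{\pi^2b^6}\,\frac{c_1W}{X^4},\qquad W=\frac1{4\pi}\int d^3x\,x^3\,|{\cal A}|^2 .
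\end{equation}
We now compute $W$ in closed form.

\subsection{Sum over polarisations}

The function $|{\cal A}|^2$ is the double transform of $({\rm tr}\,NN'-\frac13{\rm tr}N\,{\rm tr}N')/t_1t_2t_1't_2'$. In this subsection a prime refers to the second integration variable $\boldsymbol\ell'$. With $q^2=(\boldsymbol\ell-\boldsymbol\ell')^2$, Eqs.~(\ref{eq:ids}) and (\ref{eq:PQ}) give
\begin{equation}
{\cal P}\cdot{\cal P}=\lambda^2,\qquad {\cal P}\cdot{\cal Q}=-2\lambda-\alpha,\qquad {\cal Q}\cdot{\cal Q}'=2(t_1+t_2+t_1'+t_2')+g-2q^2,
\end{equation}
where
\begin{equation}
\alpha=(\gamma-\rho^{-1})t_1+(\gamma-\rho)t_2,\qquad
g=\lambda^{-1}\big\{\gamma(t_1t_2'+t_2t_1')-\rho^{-1}t_1t_1'-\rho\,t_2t_2'\big\}.
\end{equation}
Let $g_0$ be $g$ at $\boldsymbol\ell'=\boldsymbol\ell$, and define
\begin{equation}
\phi=\beta(t_1+t_2)-\gamma\alpha=(\gamma\rho^{-1}-\tfrac13)t_1+(\gamma\rho-\tfrac13)t_2 .
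\end{equation}
Contracting Eq.~(\ref{eq:N}) and completing the square in ${\cal Q}\cdot{\cal Q}'$, we obtain
\begin{align}
\label{eq:trN}
{\rm tr}N={}&4\phi-4\lambda\rho_++\beta g_0,\\
{\rm tr}\,NN'={}&16\lambda^2(\rho_+^2-\tfrac23)+16\lambda(\gamma\rho_+-\tfrac13)(\alpha+\alpha')-\tfrac43(\alpha^2+\alpha'^2)\nonumber\\
\label{eq:trNN}
&+8\gamma\lambda(\gamma\lambda-2\beta)\,{\cal Q}\cdot{\cal Q}'+\big(2\phi+2\phi'+\beta g-2\beta q^2\big)^2 .
\end{align}

Monomials containing $t_1t_2$ or $t_1't_2'$ are contact terms. The remaining ones are transformed by Eqs.~(\ref{eq:blocks1}) and (\ref{eq:blocks2}). Namely, $1,t_2,t_1,t_2^2,t_1^2$ become $\Phi,Y_1,Y_2,Z_1,Z_2$, and the primed monomials become the complex conjugate functions.

The factor $q^2$ becomes $-\nabla^2$ acting on the product, and we move it onto the weight using $\nabla^2x^3=12x$ and $\nabla^4x^3=24/x$. There are no boundary terms. Indeed, all the functions decay exponentially, $q^2$ multiplies only products of $\Phi=O(1)$ and $Y_i=O(1/x)$, and $q^4$ multiplies only $|\Phi|^2$.

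Introducing the pairings
\begin{equation}
\langle f_1,f_2\rangle_j=\frac1{4\pi}\,{\rm Re}\int d^3x\,x^jf_1f_2^*,
\end{equation}
we can write the result as a sum of fourteen terms,
\begin{equation}
\label{eq:W}
W=\sum C\,\langle f_1,f_2\rangle_j+(1\leftrightarrow2).
\end{equation}
The coefficients $C$ are read off from Eqs.~(\ref{eq:trN}) and (\ref{eq:trNN}) and are listed in Table~\ref{tab:1}. They include the factors $-12$ and $24$ from the Laplacians. They also include a factor $\frac12$ in rows 1--3, which are counted twice in Eq.~(\ref{eq:W}), and a factor 2 in rows 4--6, 11 and 12 for the two orders of the pair.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{2.05}
\begin{tabular}{clll}
\hline
Row & Pairing & $C$ & Pairing divided by $X^2$\\
\hline
1 & $\langle\Phi,\Phi\rangle_3$ & $\frac{16}3\lambda^2(\rho_+^2-1)$ & Eq.~(\ref{eq:PP3})\\
2 & $\langle\Phi,\Phi\rangle_1$ & $96\gamma\lambda(\gamma\lambda-2\beta)$ & $\dfrac L{12p^2}+\dfrac{(\Gamma+1)p^2}{8\Gamma^2\lambda}-\dfrac1{16}+\dfrac1{6\Gamma^2}$\\
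3 & $\langle\Phi,\Phi\rangle_{-1}$ & $48\beta^2$ & $L/(4p^2)$\\
4 & $\langle\Phi,Y_1\rangle_3$ & $\frac{32}9\lambda(2\rho-\rho^{-1}-3\gamma-6\gamma\rho^2)$ & Eq.~(\ref{eq:PY3})\\
5 & $\langle\Phi,Y_1\rangle_1$ & $192\beta(\gamma\rho-\frac13)$ & $\big((\Gamma+1)\rho+1\big)/(8\Gamma^2)$\\
6 & $\langle\Phi,Z_1\rangle_3$ & $\frac{16}3\beta(\rho^2-1)$ & $\dfrac{3\rho^2}8-\dfrac3{2\Gamma^2}-\dfrac{(\Gamma+2)\lambda\rho}{2\Gamma^3}$\\
7 & $\langle Y_1,Y_1\rangle_3$ & $8\gamma\rho(2\beta-\gamma\lambda)+\frac83(\gamma\rho-\frac13)^2$ & $3\rho^2/8$\\
8 & $\langle Y_1,Y_2\rangle_3$ & $8\gamma^2(\gamma\lambda-2\beta)+\frac83(\gamma^2-\frac13\gamma\rho_++\frac19)$ & $(3\Gamma-2\lambda)/(2\Gamma^3)$\\
9 & $\langle Y_1,Y_1\rangle_1$ & $-48\beta^2\rho/\lambda$ & $\lambda\rho/(4p^2)$\\
10 & $\langle Y_1,Y_2\rangle_1$ & $48\beta^2\gamma/\lambda$ & $\lambda/(2\Gamma p^2)$\\
11 & $\langle Z_1,Y_1\rangle_3$ & $-\frac{16}3\beta\rho(\gamma\rho-\frac13)/\lambda$ & $3\lambda\rho(\gamma\rho-1)/(4p^2)$\\
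12 & $\langle Z_1,Y_2\rangle_3$ & $8\beta\rho(\gamma^2-\frac19)/\lambda$ & $3\lambda(\rho-\gamma)/(\Gamma^2p^2)$\\
13 & $\langle Z_1,Z_1\rangle_3$ & $\frac23\beta^2\rho^2/\lambda^2$ & $3\lambda^2\rho^2/(2p^2)$\\
14 & $\langle Z_1,Z_2\rangle_3$ & $\beta^3/\lambda^2$ & $-6\lambda^2/(\Gamma^2p^2)$\\
\hline
\end{tabular}
\caption{The terms of Eq.~(\ref{eq:W}). Here $L=\ln(\Gamma/2)$.}
\label{tab:1}
\end{table}

\subsection{Integration over frequency and azimuth}

All the pairings follow from one integral. For two angles $\theta,\theta'$ let $\sigma=(\theta+\theta')/2$, $\delta=(\theta-\theta')/2$ and
\begin{equation}
A=\cos\theta+\cos\theta'=2\cos\sigma\cos\delta,\qquad B=\sin\theta-\sin\theta'=2\cos\sigma\sin\delta .
\end{equation}
Then for $j\ge-1$
\begin{equation}
\label{eq:I}
I_j\equiv\langle\Psi_\theta,\Psi_{\theta'}\rangle_j=\int_0^\infty x^{j+1}e^{-Ax}\,\frac{\sin Bx}B\,dx
=\frac{(j+1)!}{(2\cos\sigma)^{j+3}}\,\frac{\sin(j+2)\delta}{\sin\delta}.
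\end{equation}
A factor $ix_\parallel$ in the integrand is produced by $\partial_B$ at fixed $A$. For this purpose we use
\begin{equation}
I_{-1}=\frac1{A^2+B^2},\qquad I_0=\frac{2A}{(A^2+B^2)^2},\qquad I_1=\frac{2(3A^2-B^2)}{(A^2+B^2)^3}.
\end{equation}

\emph{Rows 7--14.} Here $\theta=\theta_1$ and $\theta'=\theta_l$, with $l=1,2$. We have
\begin{align}
&\langle Y_1,Y_l\rangle_j=I_{j-2},\qquad
\langle Z_1,Y_l\rangle_3=2\Delta\big\{\tau_1I_1+\partial_B(a_1I_0+I_{-1})\big\},\\
&\langle Z_1,Z_l\rangle_3=(-1)^{l+1}4\Delta^2\big\{\tau_1\tau_lI_1+(\tau_la_1-\tau_1a_l)\partial_BI_0+(1-a_1a_l\partial_B^2)I_{-1}\big\}.
\end{align}
In the last formula we integrated by parts the term
\[
x_\parallel^2\,(Ax^{-2}+x^{-3})e^{-Ax}=-x_\parallel\partial_\parallel(e^{-Ax}/x).
\]
It gives $\partial_B(BI_{-1})$, which combines with the cross term $-B\partial_BI_{-1}$ into $I_{-1}$. For $l=1$ we substitute $A=2a_1$, $B=0$. For $l=2$ we substitute $A=a_1+a_2$, $B=\Delta$, so that $A^2+B^2=2\Gamma/X$ and $\sin^2\delta=\lambda/2\Gamma$. With Eq.~(\ref{eq:ids}) this gives the entries of the table.

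\emph{Rows 4--6.} Now $\theta=\theta_1$, while $\sigma$ runs from $\sigma_0=(\theta_1+\theta_2)/2$ to $\theta_1$. We change the variable to $\nu=\sin\delta/\cos\sigma$ and put $\xi=\cos\delta/\cos\sigma$. With $s_1=c_1\tau_1$,
\begin{equation}
\xi=c_1-s_1\nu,\qquad \sec^2\sigma=\xi^2+\nu^2,\qquad \sec^2\sigma\,d\sigma=-c_1d\nu .
\end{equation}
At $\sigma=\sigma_0$ one has $\nu=\nu_0=p/\Gamma$, $\xi=\xi_0=(c_1+c_2)/\Gamma$ and $\sec^2\sigma_0=2X/\Gamma$. The integrands of rows 5, 4 and 6 are proportional to $I_0$, $I_2$ and $\tau_1I_2+\partial_B(a_1I_1+I_0)$, respectively. All of them become polynomials in $\nu$:
\begin{align}
\Delta\langle\Phi,Y_1\rangle_1&=\frac{c_1}4\int_0^{\nu_0}\xi\,d\nu=\frac{\nu_0c_1}8(c_1+\xi_0),\\
\Delta\langle\Phi,Y_1\rangle_3&=\frac{3c_1}4\int_0^{\nu_0}\xi(\xi^2-\nu^2)\,d\nu=\frac{\nu_0c_1}{16}\big\{3(c_1+\xi_0)(c_1^2+\xi_0^2)-\nu_0^2(c_1+3\xi_0)\big\},\\
\langle\Phi,Z_1\rangle_3&=\frac12\int_0^{\nu_0}\big(3s_1\xi^3-5s_1\xi\nu^2-7\nu\xi^2+\nu^3\big)d\nu\nonumber\\
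&=\tfrac38(c_1^4-\xi_0^4)-\tfrac14\nu_0^2(2c_1^2+4c_1\xi_0+\xi_0^2)+\tfrac18\nu_0^4 .
\end{align}
Substituting $c_1^2=X\rho$, $c_1\xi_0=X(\rho+1)/\Gamma$, $\xi_0^2=X(2\Gamma-\lambda)/\Gamma^2$ and $\nu_0^2=X\lambda/\Gamma^2$, we obtain rows 5 and 6, and
\begin{equation}
\label{eq:PY3}
\frac{\langle\Phi,Y_1\rangle_3}{X^2}=\frac{p^2}{16\lambda\Gamma^4}\Big\{3\Gamma\big((\Gamma+1)\rho+1\big)(\Gamma\rho+2)-2\lambda\big((2\Gamma+3)\rho+3\big)\Big\}.
\end{equation}

\emph{Rows 1--3.} We split the square of integration at $\sigma=\sigma_0$:
\begin{equation}
\Delta^2\langle\Phi,\Phi\rangle_j=\int_{\sigma_0}^{\theta_1}d\sigma\int_0^{\theta_1-\sigma}d\delta\;I_j+(1\leftrightarrow2).
\end{equation}
According to Eq.~(\ref{eq:I}),
\[
I_{-1}=\tfrac14\sec^2\sigma,\quad I_1=\tfrac18(1+2\cos2\delta)\sec^4\sigma,\quad I_3=\tfrac38(1+2\cos2\delta+2\cos4\delta)\sec^6\sigma .
\]
A term $\sec^{2n}\sigma$ independent of $\delta$ gives $D_n=G_n(\theta_1)+G_n(\theta_2)-2G_n(\sigma_0)$, where $G_n''=\sec^{2n}\sigma$. Explicitly,
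\[
G_1=\ln\sec\sigma,\qquad G_2=\tfrac23G_1+\tfrac16\sec^2\sigma,\qquad G_3=\tfrac8{15}G_1+\tfrac2{15}\sec^2\sigma+\tfrac1{20}\sec^4\sigma .
\]
Since $\sec\theta_i=c_i$, we get $D_1=\ln(\Gamma/2)=L$, which does not depend on the direction of emission. The terms depending on $\delta$ are again polynomial in $\nu$. They give $\frac14c_1\int_0^{\nu_0}\nu\xi\,d\nu$ for $j=1$ and $\frac32c_1\int_0^{\nu_0}\nu\xi^3d\nu$ for $j=3$. Thus $\Delta^2\langle\Phi,\Phi\rangle_{-1}=L/4$ and
\begin{align}
\Delta^2\langle\Phi,\Phi\rangle_1&=\tfrac18D_2+\tfrac1{24}\nu_0^2\sum_{i=1,2}c_i(c_i+2\xi_0),\\
\Delta^2\langle\Phi,\Phi\rangle_3&=\tfrac38D_3+\tfrac3{40}\nu_0^2\sum_{i=1,2}c_i(c_i^3+2c_i^2\xi_0+3c_i\xi_0^2+4\xi_0^3).
\end{align}
Using $c_1^2+c_2^2=2\gamma X-p^2$, we find rows 2 and 3, and
\begin{align}
\frac{\langle\Phi,\Phi\rangle_3}{X^2}=\frac L{5p^2}+\frac3{8\Gamma^2}\bigg\{&\Big(\Gamma^2+\frac12+\frac1\Gamma\Big)X^2-\Big(\Gamma^3-\Gamma^2-\frac23(\Gamma+1)-\frac4\Gamma\Big)X\nonumber\\
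\label{eq:PP3}
&+\frac{\Gamma^4}4-\frac{\Gamma^3}2-\frac{\Gamma^2}3-\frac45+\frac{16}{5\Gamma}\bigg\}.
\end{align}
This completes Table~\ref{tab:1}. Together with Eqs.~(\ref{eq:dEdy}) and (\ref{eq:W}), it gives the polar distribution of the radiated energy in elementary functions.

\subsection{Integration over the polar angle}

By the symmetry $(1\leftrightarrow2)$ we may replace the factor $c_1$ in Eq.~(\ref{eq:dEdy}) by $(c_1+c_2)/2$. We define the average
\begin{equation}
\overline f=\frac\Gamma{2\pi}\int_{-\infty}^\infty dy\,\frac{c_1+c_2}{X^2}\,f .
\end{equation}
Then
\begin{equation}
\label{eq:Esum}
E_{\rm rad}=\frac{G^3m_1^2m_2^2}{\pi b^6}\,{\cal E}(\gamma),\qquad {\cal E}=2(\gamma-1)\sum\overline{C\,\langle f_1,f_2\rangle_j/X^2}.
\end{equation}
In terms of $s=\sinh(y-\frac12y_1-\frac12y_2)$ we have $X=s^2+\Gamma/2$ and $(c_1+c_2)\,dy=\sqrt{2\Gamma}\,ds$. Therefore
\begin{equation}
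\overline{\lambda^n}=2\,\frac{(2n+1)!!}{(2n+2)!!}\,(2\gamma-2)^n .
\end{equation}
Using $\rho+\rho^{-1}=2\gamma-\lambda$ and $\overline{\rho^n}=\overline{\rho^{-n}}$, we obtain $\overline1=1$ and
\begin{equation}
\label{eq:mom}
\overline\rho=\frac{\Gamma+2}4,\qquad \overline{\rho^2}=\frac{\Gamma^2}4,\qquad \overline{\rho^3}=\frac{\Gamma^2(5\Gamma-6)}{16},\qquad \overline{\rho^4}=\frac{\Gamma^2(7\Gamma^2-16\Gamma+8)}{16}.
\end{equation}
In each row of Table~\ref{tab:1} the negative powers of $\lambda$ cancel in the product, leaving a combination of $\rho^n$ with $|n|\le4$. So Eq.~(\ref{eq:mom}) is all that is needed.

The logarithm occurs only in rows 1--3. Its contribution to the sum in Eq.~(\ref{eq:Esum}) is
\begin{equation}
\label{eq:log}
\frac L{p^2}\;\overline{\tfrac{16}{15}\lambda^2(\rho_+^2-1)+8\gamma\lambda(\gamma\lambda-2\beta)+12\beta^2}
=\frac{2L}{15p^2}\big(63\gamma^4-112\gamma^3+168\gamma^2-132\gamma+53\big).
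\end{equation}
Rows 9--14 have the common factor $\beta/p^2$, and together they give
\begin{equation}
\frac\beta{\Gamma(\Gamma-2)}\Big(-\tfrac{21}{16}\Gamma^6+\tfrac{45}8\Gamma^5-\tfrac{247}{24}\Gamma^4+\tfrac{26}3\Gamma^3+16\Gamma^2-54\Gamma+56-\tfrac{88}3\Gamma^{-1}+8\Gamma^{-2}\Big).
\end{equation}
The bracket vanishes at $\Gamma=2$, so the pole at zero velocity cancels. All the non-logarithmic contributions are then Laurent polynomials in $\Gamma$. Their coefficients are collected in Table~\ref{tab:2}. The four highest powers of $\Gamma$ cancel in the sum.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{ccccccccccc}
\hline
Row & $\Gamma^6$ & $\Gamma^5$ & $\Gamma^4$ & $\Gamma^3$ & $\Gamma^2$ & $\Gamma$ & $1$ & $\Gamma^{-1}$ & $\Gamma^{-2}$ & $\Gamma^{-3}$\\
\hline
1 & $\frac7{16}$ & $-\frac{15}8$ & $3$ & $-2$ & $\frac{16}{15}$ & $-\frac45$ & $-\frac{28}5$ & $-\frac8{15}$ & $-\frac{192}5$ & $\frac{512}5$\\
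2 & 0 & 0 & $-3$ & $6$ & $-9$ & $26$ & $36$ & $-152$ & $96$ & 0\\
4 & $-\frac74$ & $\frac{15}2$ & $-\frac{133}{12}$ & $\frac{19}3$ & $-\frac23$ & $-\frac79$ & 0 & $-\frac{40}3$ & $\frac{560}9$ & $-48$\\
5 & 0 & 0 & $6$ & $-12$ & $2$ & $4$ & $-\frac{76}3$ & $48$ & $-16$ & 0\\
6 & $\frac78$ & $-\frac{15}4$ & $\frac{55}{12}$ & $-\frac43$ & $\frac23$ & $\frac43$ & $\frac49$ & $-\frac{176}9$ & $\frac{224}9$ & $-\frac{64}9$\\
7 & $\frac74$ & $-\frac{15}2$ & $\frac{35}3$ & $-\frac{23}3$ & $\frac{16}9$ & 0 & 0 & 0 & 0 & 0\\
8 & 0 & 0 & 0 & 0 & $-2$ & $2$ & $-\frac{236}9$ & $\frac{988}9$ & $-\frac{1288}9$ & $\frac{544}9$\\
9--14 & $-\frac{21}{16}$ & $\frac{45}8$ & $-\frac{67}6$ & $\frac{32}3$ & $\frac{473}{36}$ & $-\frac{971}{18}$ & $\frac{601}9$ & $-\frac{394}9$ & $\frac{148}9$ & $-\frac83$\\
\hline
Sum & 0 & 0 & 0 & 0 & $\frac{419}{60}$ & $-\frac{1997}{90}$ & $\frac{691}{15}$ & $-\frac{3214}{45}$ & $\frac{92}{45}$ & $\frac{1576}{15}$\\
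\hline
\end{tabular}
\caption{Non-logarithmic parts of the averages in Eq.~(\ref{eq:Esum}). Row 3 is purely logarithmic.}
\label{tab:2}
\end{table}

Adding Eq.~(\ref{eq:log}) to the last line of Table~\ref{tab:2}, we arrive at the main result. The radiated momentum is given by Eq.~(\ref{eq:Prad}), with $E_{\rm rad}=G^3m_1^2m_2^2\,{\cal E}(\gamma)/\pi b^6$ and
\begin{equation}
\label{eq:main}
\boxed{\;\begin{aligned}
{\cal E}(\gamma)={}&\frac{(\gamma-1)\big(1257\gamma^5+2291\gamma^4+4886\gamma^3+626\gamma^2-10159\gamma+11979\big)}{90\,(\gamma+1)^3}\\
&+\frac{4\big(63\gamma^4-112\gamma^3+168\gamma^2-132\gamma+53\big)}{15\,(\gamma+1)}\,\ln\frac{\gamma+1}2 .
\end{aligned}\;}
\end{equation}

\subsection{Slow and ultrarelativistic collisions}

For small relative velocity $v=p/\gamma$, Eq.~(\ref{eq:main}) gives
\begin{equation}
\label{eq:slow}
{\cal E}=\frac{80}9v^2+\frac{355}{36}v^4+O(v^6).
\end{equation}
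The leading term can be checked without using the source (\ref{eq:source}). In the quadrupole approximation $T_{ij}(\omega)$ is the Fourier transform of $\mu\dot z_i\dot z_j+z_{(i}F_{j)}$. Here $\mu$ is the reduced mass, $\mathbf z$ is the relative position, and $\mathbf F$ is the force due to the Newtonian potential $-4Gm_1m_2/3\pi\mathbf z^2$. To first order in $G$, with $x=\omega b/v$, the non-zero components along the impact parameter and the velocity are
\begin{equation}
T_{vv}=-T_{bb}=K(1+x),\qquad T_{bv}=-iK\,\frac{1+x+x^2}x,\qquad K=\frac{4Gm_1m_2}{3vb}\,e^{-x}.
\end{equation}
This tensor is traceless. The TT projector selects five of the nine traceless components, so its integral over the unit three-sphere acts on them as the factor $2\pi^2\cdot5/9$. Equation~(\ref{eq:flux}) then yields
\begin{align}
E_{\rm rad}&=\frac{5G}{18\pi}\int_0^\infty\omega^3|T_{ij}|^2d\omega\nonumber\\
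&=\frac{80G^3m_1^2m_2^2v^2}{81\pi b^6}\int_0^\infty(x+2x^2+4x^3+4x^4+2x^5)\,e^{-2x}dx .
\end{align}
The last integral equals 9, in agreement with Eq.~(\ref{eq:slow}).

In the opposite limit,
\begin{equation}
\label{eq:fast}
{\cal E}=\gamma^3\left(\frac{84}5\ln\frac\gamma2+\frac{419}{30}\right)+O(\gamma^2\ln\gamma).
\end{equation}
The ultrarelativistic growth laws are due to Ref.~\cite{GST}, and only the exact coefficients in Eq.~(\ref{eq:fast}) are claimed as new. The five-dimensional efficiency quoted there without a logarithm is associated with the frequencies $\omega\sim\gamma/b$, whereas Eq.~(\ref{eq:fast}) includes all frequencies. Note that we expand in $G$ at fixed $\gamma$ and $b$, so Eqs.~(\ref{eq:slow}) and (\ref{eq:fast}) are limits of the coefficient of $G^3$.

\section{Conclusions}

We have completed the five-dimensional gravitational radiation problem of Ref.~\cite{GK21} for two masses scattered by their own gravity, at the leading order in $G$ and for arbitrary masses and velocity. With the field stresses included, the emitted field is gauge invariant, and the integrals over the history of the motion reduce to the elliptic integrals in Eqs.~(\ref{eq:wave})--(\ref{eq:H2}).

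Although the waveform is not elementary, the energy it carries is. Equation~(\ref{eq:main}) is the five-dimensional counterpart of the formula of Ref.~\cite{HPRZ}. It contains a single logarithm, and the function ${\rm arccosh}\,\gamma$ of the four-dimensional result is absent. It connects the quadrupole and ultrarelativistic regimes, which had been studied separately.

We have not treated non-gravitational forces, the radiated angular momentum, or $D>5$. The transverse Yukawa function is elementary in every odd dimension, so we expect the method to extend to that case as well.

\end{document}
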